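\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\sgn}{\mathop{\rm sign}}

\begin{document}

\begin{titlepage}
\vspace*{\fill}
\begin{center}
{\Large The Semiclassical Source for Electroweak Baryogenesis\\[4pt]
at Arbitrary Mean Free Path}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\begin{quotation}
I show that at a monotonic bubble wall the CP-violating semiclassical force
is a spin-dependent displacement of the wall. For any wall velocity and any
linearized collision operator, the force can therefore be eliminated from the
CP-odd Boltzmann equation. The remaining source is proportional to the
collision rates, and it is an exact total derivative for every conserved
charge. The decoupled CP-odd equation in current use omits a term needed for
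this cancellation, and injects a spurious current proportional to the inverse
wall thickness. Using a relaxation time for the CP-even perturbation, I bound
the baryon asymmetry independently of the thickness, with a sharp constant in
a solvable case. The displacement is computed for the charginos of the MSSM.
\end{quotation}
\vspace*{\fill}
\end{titlepage}

\section{Introduction}

Cline \cite{Cline} traced the smallness of the baryon asymmetry in the MSSM to
the semiclassical source being nearly a total derivative, so that it largely
cancels in the diffusion equations. Later developments are reviewed in ref.\
\cite{review}. Here I give the exact form of this cancellation, working to
first order in $\hbar$ but without expanding in the wall velocity, the mass,
the mean free path or velocity moments. The new results are (1) an identity
that removes the CP-violating force from the Boltzmann equation, (2) the
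demonstration that the CP-odd equation now in use fails at leading order for
walls thinner than the mean free path, (3) bounds on the asymmetry that do not
depend on the wall thickness, and (4) the application to charginos.

\section{The Force as a Displacement of the Wall}

Consider a fermion of mass $m(z)e^{i\theta(z)}$ in the rest frame of a wall of
thickness $L_w$. The symmetric phase lies at $z\to+\infty$ and the plasma has
velocity $-v_w$. Write $a=m^2\theta'$, $E^2={\bf p}^2+m^2$ and
$E_z^2=p_z^2+m^2$. To first order in $\hbar$, a particle of spin $s=\pm1$ and
kinetic momentum ${\bf p}$ has conserved energy $\omega$ and equations of
motion \cite{JPT2}--\cite{FH}
\beq
\omega=E-\frac{sa}{2EE_z},\qquad \dot z=\frac{p_z}{\omega},\qquad
\dot p_z=-\frac{(m^2)'}{2\omega}+\frac{sa'}{2EE_z},
\eeq
with $a\to-a$ for antiparticles. The CP-even and CP-odd parts of the Liouville
operator are thus
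\beq
\label{liou}
\cL_0=\frac{p_z}{E}\,\partial_z-\frac{(m^2)'}{2E}\,\partial_{p_z},\qquad
\cL_1=\frac{sa\,p_z}{2E^3E_z}\,\partial_z
+\frac{s}{E_z}\,\partial_z\!\Big(\frac{a}{2E}\Big)\,\partial_{p_z}.
\eeq
Derivatives $\partial_z$ are always taken at fixed ${\bf p}$. The flow of
$\cL_0$ conserves $E$, $E_z$, ${\bf p}_\parallel$ and the measure
$dz\,d^3p$. I abbreviate $\int_p=\sum_s\int d^3p/(2\pi)^3$, including a sum
over species where appropriate, and $\|u\|=\int dz\int_p|u|$.

As in refs.\ \cite{CJK,FH,CK}, the collision term is taken to vanish on the
local equilibrium distribution $n(\gamma_w(\omega+v_wp_z))$, where
$n(x)=1/(e^{x/T}+1)$. (A collisional source like that of ref.\ \cite{PSW}
would simply be added to the CP-odd equations below.) Let $\delta_e$ and
$\delta_o$ be the CP-even and CP-odd deviations from it. Let $C_0+C_1$ be the
linearized collision operator, where $C_1$ is its CP-odd correction, of first
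order in gradients. Both may depend on $z$ and may mix momenta, spins and
species. The Boltzmann equation becomes
\begin{align}
(\cL_0-C_0)\,\delta_e&=S_e, \label{even}\\
(\cL_0-C_0)\,\delta_o&=S_o-\cL_1\delta_e+C_1\delta_e. \label{odd}
\end{align}
Since $\omega$ is conserved, the sources are the even and odd parts of
$-\gamma_wv_w\dot p_z\,n'(\gamma_w(\omega+v_wp_z))$, namely
\beq
\label{sources}
S_e=v_w\gamma_w\frac{(m^2)'}{2E}\,n',\qquad
S_o=-\frac{s\,v_w\gamma_w}{2E_z}\,\partial_z\Big(\frac{a\,n'}{E}\Big),
\eeq
where $n'=dn/dx$ is evaluated at $x=\gamma_w(E+v_wp_z)$.

The usual practice is to drop the last two terms of (\ref{odd}) and replace
$s$ by a helicity weight. I will call the result the decoupled equation. It
underlies the MSSM calculation \cite{CJK}, the extension to fast walls
\cite{CK} and the recent high-order moment expansions \cite{KV,codes}. The
justification is that $\delta_e$ is itself of first order in gradients. That
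is true for thick walls, but once $L_w$ falls below the mean free path,
$\delta_e$ no longer depends on $L_w$, and $\cL_1\delta_e$ scales exactly like
$S_o$. Fromme and Huber \cite{FH} retained this term within a two-moment
closure and found a change of a few percent for their benchmarks.

The term can be kept exactly. Suppose that $m(z)$ is a smooth, strictly
monotonic kink, and that
\beq
\zeta\equiv\frac{a}{(m^2)'}=\frac12\,\frac{d\theta}{d\ln m}
\eeq
is a smooth bounded function of $z/L_w$. Then to the order considered,
\beq
\omega^2={\bf p}^2+m^2(z-\xi),\qquad \xi=\frac{s\zeta}{E_z},
\eeq
so each particle sees a CP-conserving wall displaced by $\xi$. Define
\beq
Xu=\xi\,\partial_zu,\qquad Yu=\frac{s}{E_z}\,\partial_z(\zeta u),
\eeq
with $\zeta=0$ for species that feel no CP-violating force. The main result is
that the complete equation (\ref{odd}) is equivalent to
\beq
\label{main}
\delta_o=-X\delta_e+g,\qquad
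(\cL_0-C_0)\,g=\widetilde S\equiv(YC_0-C_0X+C_1)\,\delta_e .
\eeq
The CP-violating force has disappeared, and every term of $\widetilde S$
contains a collision rate.

This follows from the two identities
\beq
\label{ident}
S_o=-YS_e,\qquad \cL_1=\cL_0X-Y\cL_0 .
\eeq
The first is immediate from (\ref{sources}). The right-hand side of the second
is the first order operator $[\cL_0,X]-(s\zeta'/E_z)\cL_0$. Because
$\cL_0E_z=0$, we have $\cL_0\xi=s\zeta'p_z/(EE_z)$, and the coefficients of
$\partial_z$ and $\partial_{p_z}$ are respectively
\begin{align*}
\cL_0\xi-\xi\,\partial_z\frac{p_z}{E}-\frac{s\zeta'p_z}{EE_z}
&=\frac{sa\,p_z}{2E^3E_z},\\
\xi\,\partial_z\frac{(m^2)'}{2E}+\frac{s\zeta'(m^2)'}{2EE_z}
&=\frac{s}{E_z}\,\partial_z\frac{a}{2E},
\end{align*}
as in (\ref{liou}). Substituting $\delta_o=-X\delta_e+g$ in (\ref{odd}) now
gives
\[
(\cL_0-C_0)\,g=Y(\cL_0\delta_e-S_e)-C_0X\delta_e+C_1\delta_e ,
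\]
and (\ref{even}) turns this into (\ref{main}). Where $\delta_e$ is not smooth,
as at the threshold for reflection, its derivatives are understood as
distributions.

To see the total derivative, put $\epsilon=sa/(2E_z^3)$, so that
$Yu=\partial_z(\xi u)+\epsilon u$. By (\ref{ident}), the divergence of the
vector field $\cL_1$ is $\cL_0(\partial_z\xi-s\zeta'/E_z)=-\cL_0\epsilon$. The
full flow therefore preserves the measure $(1+\epsilon)\,dz\,d^3p$. Let $Q$ be
any charge conserved in collisions, depending on species, spin and momentum
but not on $z$. Conservation means that
$\int_p(1+\epsilon)Q\,(C_0+C_1)u=0$ for all $u$. Order by order this says
$\int_pQC_0u=0$ and $\int_pQ(C_1+\epsilon C_0)u=0$. Hence
\beq
\label{total}
\int_pQ\,\widetilde S=\partial_z\int_pQ\,\xi\,C_0\delta_e ,
\eeq
with no remainder, for every collision operator and wall velocity.

The interpretation is that a collision changes $s/E_z$, and so moves the
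particle relative to the wall it sees. This is the analogue of the side jump
in the anomalous Hall effect and in chiral kinetic theory \cite{jump}. The
only input that (\ref{main}) needs besides the collision operator is
$\delta_e$, which is already computed with full momentum dependence in studies
of wall friction \cite{friction}.

\section{Thin-Wall Effects}

Now switch off the collisions at fixed wall profile. By (\ref{main}), $g$ is
constant along trajectories, while $X\delta_e$ vanishes far from the wall. No
asymmetry is injected into the plasma. This agrees with the observation of
Joyce, Prokopec and Turok \cite{JPT1} that asymmetric reflection in the WKB
regime needs a nonmonotonic barrier.

The decoupled equation $\cL_0\delta_o=S_o$ fails this test. Let $m_<$ and
$m_>$ be the smaller and larger asymptotic masses. The trajectories that end
in the symmetric phase fill the region $p_z>p_*(z)$, where
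\beq
p_*=\pm\sqrt{m_>^2-m^2(z)} .
\eeq
The upper sign applies if the fermion is heavier outside the bubble, the lower
if it is heavier inside. The outgoing current of spin $s$ is the integral of
$S_o$ over this region. With $\tilde n=n(\gamma_w(E_z+v_wp_z))$, the
transverse integral is
\beq
\label{perp}
\int d^2p_\parallel\,\frac{\gamma_wn'}{E}=-2\pi\tilde n ,
\eeq
which gives
\[
j_s=\frac{sv_w}{8\pi^2}\int dz\int_{p_*}^\infty\frac{dp_z}{E_z}\,
\partial_z(a\tilde n).
\]
Integrating by parts in $z$, and using $p_*'=-(m^2)'/(2p_*)$ and $E_z=m_>$ at
the lower limit, one finds
\beq
\label{spur}
j_s=\frac{sv_w}{16\pi^2}\int dz\;\zeta\,[(m^2)']^2
\left[\int_{p_*}^\infty\frac{\tilde n\,dp_z}{E_z^3}
-\frac{\tilde n(p_*)}{p_*m_>}\right].
\eeq
For $p_*<0$ the bracket is positive. For $p_*>0$ it is negative, because
$\tilde n$ decreases with $p_z>0$ and
\[
\int_{p_*}^\infty \frac{dp_z}{E_z^3}=\frac{1}{m_>(m_>+p_*)}<\frac{1}{m_>p_*}.
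\]
Thus whenever $\zeta$ has one sign, the decoupled equation yields a nonzero
current proportional to $1/L_w$, at every $v_w>0$, where the correct answer is
zero.

Passing to helicity $h$ does not cure this. The replacements in use are $s\to
h\sgn(p_z)$ \cite{FH} and $s\to hEp_z/(E_z|{\bf p}|)$ \cite{CK,KV}. Take a
trajectory that crosses the wall with $p_z>0$, and integrate $S_o\,E\,dz/p_z$
along it. On the trajectory
$\partial_z=d/dz+[(m^2)'/2p_z]\,\partial_{p_z}$, so an integration by parts
gives the outgoing distribution
\beq
\label{out}
\delta_o^{\rm out}=-\frac{h\,c\,v_w\gamma_wE}{4E_z}\int dz\;\zeta\,[(m^2)']^2
\left[-\frac{k^3n'}{E}+\frac{k}{p_z}\,\partial_{p_z}\frac{n'}{E}\right].
\eeq
Here $(c,k)=(1,\,1/p_z)$ for the first replacement or for the spin basis, and
$(c,k)=(E/E_z,\,1/|{\bf p}|)$ for the second. Since $n'<0$ and $n''>0$, both
terms in the bracket are positive. The error is present before any moments are
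taken, so solving the decoupled equation more accurately cannot remove it.

\section{Bounds on the Asymmetry}

To go from the source to the baryon density I take, as in ref.\ \cite{FH}, a
single relaxation rate for the CP-even perturbation:
\beq
\label{relax}
(\cL_0+\Gamma)\,\delta_e=S_e .
\eeq
The rate $\Gamma(z,{\bf p})$ is independent of spin and lies between two
positive constants.

Two estimates are needed. First, by (\ref{relax}) the CP-even distribution is
a weighted average of the earlier values of $n(\gamma_w(E+v_wp_z))$ on the
same trajectory. There $E$ is fixed and $|p_z|\le E_z\le E$, so
\beq
\label{envelope}
|\delta_e|\le2v_w\gamma_wE_z\,\big|n'(\gamma_w(1-v_w)E)\big| .
\eeq
Second, if $(\cL_0+\Gamma)u=\sigma$ and $u$ has no incoming part, then
$(\cL_0+\Gamma)|u|\le|\sigma|$. Multiply by any $w\ge0$ that is constant on
trajectories and integrate over phase space. The flow term gives a nonnegative
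outgoing flux, and therefore
\beq
\label{L1}
\|w\Gamma u\|\le\|w\sigma\| .
\eeq

Suppose first that each collision absorbs the fermion and hands its helicity
$h=s\sgn(p_z)$ to other species. Thus $C_0=-\Gamma$ and $C_1=-\Gamma_1$, where
$\Gamma_1$ is any CP-odd correction to the rate. Helicity is deposited at the
rate
\[
q(z)=\int_ph\,[\Gamma\delta_o+(\epsilon\Gamma+\Gamma_1)\delta_e].
\]
The subsequent diffusion and sphaleron conversion are linear, so
$n_B=\int dz\,W(z)q(z)$ for some response function $W$. I assume only that $W$
and $W'$ are bounded. For example, for a charge with diffusion constant $D$
and damping rate $\Gamma_d$ that biases sphalerons at $z>0$, $W'$ is
proportional to the Green's function of the diffusion equation, whose maximum
is $(v_w^2+4D\Gamma_d)^{-1/2}$.

Equation (\ref{main}) now reads
\beq
(\cL_0+\Gamma)g=-r\delta_e,\qquad
r=\frac{s}{E_z}\,\partial_z(\zeta\Gamma)+\Gamma_1 ,
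\eeq
and substituting $\delta_o=-X\delta_e+g$ in $q$ gives
\beq
\label{q}
q=-\partial_z\int_ph\,\xi\,\Gamma\delta_e+\int_ph\,(r\delta_e+\Gamma g).
\eeq
If $\zeta$ is constant, $\Gamma$ depends only on momentum and $\Gamma_1=0$,
then $r=g=0$. The CP-odd problem is then solved exactly by
$\delta_o=-\xi\,\partial_z\delta_e$, and $q$ is a total derivative at all
$L_w$ and $v_w$. For constant $\Gamma$, to lowest order in $v_w$ and in the
variation of the mass, $\delta_e=S_e/(\Gamma+iKv_z)$ at wave number $K$, with
$v_z=p_z/E$. Then
\beq
q(K)=-\frac{v_wK^2a(K)}{\Gamma}\int\frac{d^3p}{(2\pi)^3}\,
\frac{|p_z|\,n'}{E^2E_z\,(1+K^2v_z^2/\Gamma^2)} .
\eeq
For $K\ll\Gamma$ this reduces to the source $\propto v_wD\,(m^2\theta')''$ of
ref.\ \cite{Cline}, with $D=\langle v_z^2\rangle/\Gamma$.

For general $\zeta$, $\Gamma$ and $\Gamma_1$, let $R(z)=\sup_p|E_zr|$ and
define
\[
\Phi(m)=\int_m^\infty dx\,\sqrt{x^2-m^2}\;n(x)\le\frac{\pi^2T^2}{12}.
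\]
Then the baryon density obeys
\begin{align}
|n_B|\le{}&\frac{v_w}{\pi^2}\,\sup|W'|\,\sup|\zeta|\,
\big[\Phi(m_<)-\Phi(m_>)\big]\nonumber\\
&+\frac23\,v_w\gamma_w^4(1+v_w)^3\,T^2\,\sup|W|\int dz\,R .
\label{bound}
\end{align}
The first term depends on neither $L_w$ nor $\Gamma$. The second is
independent of $L_w$ as well, since $r$ is linear in the gradients of the
background, and it vanishes in the solvable case.

To prove (\ref{bound}), integrate the first term of (\ref{q}) by parts against
$W$. Applying (\ref{L1}) to $\delta_e$ with $w=1/E_z$, and to $g$ with $w=1$,
gives
\[
|n_B|\le\sup|W'|\,\sup|\zeta|\;\|S_e/E_z\|+2\sup|W|\;\|r\delta_e\| .
\]
In the first norm use (\ref{perp}) and set $p_z=m\sinh\eta$. The wall velocity
only shifts $\eta$ in the argument of $\tilde n$, so
\[
\|S_e/E_z\|=\frac{v_w}{4\pi^2}\int_{m_<^2}^{m_>^2}dm^2
\int_{-\infty}^\infty d\eta\;n(m\cosh\eta)
=\frac{v_w}{\pi^2}\big[\Phi(m_<)-\Phi(m_>)\big].
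\]
In the second norm use (\ref{envelope}), $E\ge|{\bf p}|$ and
$\int_p|n'(|{\bf p}|)|=T^2/6$. This gives
$\|r\delta_e\|\le\frac13v_w\gamma_w^4(1+v_w)^3T^2\int R\,dz$, which completes
the proof.

The constant in the first term cannot be improved. Take the solvable case,
with $W'$ constant over many mean free paths. Then $n_B=W'P$, where
\[
P=\int dz\,z\,q=\int dz\int_ph\,\xi\,\Gamma\delta_e
\]
is the dipole moment of the source. A particle leaves a thin, slow wall with
$\delta_e=v_wn'\,(p_z^{\rm in}-p_z^{\rm out})$, and this is also the value of
$\int\Gamma\delta_e\,dt$ along its path. Particles transmitted in the two
directions cancel in $P$. The reflected ones have $m_<<E_z<m_>$ and flux
measure $E_z\,dE_z\,dE/4\pi^2$ per spin, so
\beq
\label{dipole}
P=\frac{\zeta v_w}{\pi^2}\int_{m_<}^{m_>}dx\,\sqrt{x^2-m_<^2}\;n(x).
\eeq
This saturates (\ref{bound}) as $m_>\to\infty$.

The decoupled equation satisfies no such bound. For constant $\Gamma$ it gives
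$n_B=\int dz\int_p\psi S_o$, where $\psi=\int_0^\infty dt\,\Gamma e^{-\Gamma
t}\,hW$ is evaluated along the forward trajectory, so that
$|\psi|\le\sup|W|$. In the variable $z/L_w$, the measure $L_wS_o\,dz$ is
independent of $L_w$. As $L_w\to0$, $\psi$ tends to its value on the outgoing
ray. By dominated convergence, $L_wn_B$ tends to the flux of
$L_w\delta_o^{\rm out}$ weighted by that value. This limit is a nonzero linear
functional of $W$. For instance, let the fermion be heavier outside the bubble
and let $W\ge0$ be supported at $z>0$; then by (\ref{out}) all trajectories
contribute with the same sign. So the decoupled asymmetry generically grows as
$1/L_w$, while the true one stays finite.

For an idea of the scale, let $m^2$ have a $\tanh(z/L_w)$ profile with a step
$\Delta\ll m^2,\,mT$. For slow walls the last term of (\ref{spur}) dominates,
and $\int dz\,[(m^2)']^2/|p_*|=8\Delta^{3/2}/(15L_w)$. Equation (\ref{dipole})
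becomes $P=\zeta v_wn(m)\Delta^{3/2}/(3\pi^2m)$, and hence
\beq
|j_+-j_-|=\frac{|P|}{5L_w}.
\eeq
The true dipole is spread over the distance that reflected particles travel
between collisions. As a rough estimate, the spurious current therefore
becomes competitive when $L_w$ is several times smaller than that distance.

The uniformity in $L_w$ survives when the fermion rescatters and diffuses. Let
the CP-odd perturbations of all species be coupled by $C_0=-\Gamma+G$, with
the other species having $\delta_e=0$ and $\zeta=0$. Suppose the gain term $G$
depends on our fermion through its helicity, as
\[
\int_{p'}b(z,{\bf p},{\bf p}')\,h({\bf p}')\,u(z,{\bf p}'),
\qquad h=\frac{sEp_z}{E_z|{\bf p}|},
\]
where $h$ is now the mean helicity of a state of spin $s$. Assume $m_<>0$, and
that $\int_p|b|$ and $\int_p|\partial b/\partial p_z'|$ are uniformly bounded.
Since $\delta_e$ does not depend on spin, $G\delta_e=0$ and (\ref{relax})
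still holds. The source is $\widetilde S=-r\delta_e-GX\delta_e$. (A correction
to $G$ that is linear in gradients is bounded in the same way as $r$.)

The new term is harmless because $h$ contains a factor of $v_z$. Write
$b\,h\xi=\kappa v_z$, where $\kappa=b\,\zeta E^2/(E_z^2|{\bf p}|)$ and all
kinematic factors refer to ${\bf p}'$. Eliminating $v_z\partial_z\delta_e$ by
(\ref{relax}) and integrating by parts in $p_z'$ gives
\beq
GX\delta_e=\int_{p'}\left[\kappa\,(S_e-\Gamma\delta_e)
-\frac{(m^2)'}{2}\,\delta_e\,\partial_{p_z'}\frac{\kappa}{E}\right].
\eeq
The first two terms are bounded in norm by a constant times $\|wS_e\|$, using
(\ref{L1}) with the conserved weight $w=E^2/(E_z^2|{\bf p}_\parallel|)$. The
last is bounded using (\ref{envelope}), since its singularity
$1/|{\bf p}|^2$ is integrable. In each case the $z$ integral reduces to one
over $m^2$. Thus $\|\widetilde S\|$ has a bound independent of $L_w$, whereas
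$\|S_o\|\propto1/L_w$.

If the network is absorbing, in the sense that
$\|Gu\|\le\|(\Gamma-\Gamma_d)u\|$ for some $\Gamma_d>0$, then (\ref{L1}) gives
$\|g\|\le\|\widetilde S\|/\Gamma_d$. The integrated left-handed quark density,
and with it $n_B$, is then bounded uniformly in $L_w$. I have not proved this
last statement when the CP-even equation has a gain term too, although
(\ref{main}) and (\ref{total}) hold in that case.

\section{Charginos in the MSSM}

The chargino mass matrix ${\cal M}$ has diagonal entries $m_2$ and $\mu$, and
off-diagonal entries $g_2H_2$ and $g_2H_1$. Up to an overall sign convention,
its eigenstates have \cite{CJK,KPSW}
\beq
a_\pm=\pm\frac{g_2^2\,{\rm Im}(m_2\mu)\,(H_1H_2)'}{m_+^2-m_-^2}.
\eeq
The ratio $H_2/H_1=\tan\beta$ varies very little in the wall \cite{MQS}, and I
take it to be constant. With $u=g_2^2(H_1^2+H_2^2)$, write
\[
\det{\cal M}=m_2\mu-\tfrac12u\sin2\beta=m_+m_-e^{i\varphi}.
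\]
The $m_\pm^2$ are the roots of $x^2-(|m_2|^2+|\mu|^2+u)\,x+|\det{\cal M}|^2$.
Differentiating this polynomial gives
\[
(m_\pm^2)'=\pm\frac{u'\,(m_\pm^2+\sin2\beta\;{\rm Re}\det{\cal M})}
{m_+^2-m_-^2}.
\]
The resonant denominator cancels in the ratio $a_\pm/(m_\pm^2)'$, leaving
\beq
\label{zeta}
\zeta_\pm=\frac{\rho_\pm\sin\varphi}{2\,(1+\rho_\pm\cos\varphi)},\qquad
\rho_\pm=\frac{m_\mp}{m_\pm}\,\sin2\beta .
\eeq
For a monotonic Higgs profile, the assumptions of section 2 hold whenever
$\rho_\pm<1$ throughout the wall. This is so for the heavier chargino, and
for the lighter one if $m_-/m_+>\sin2\beta$. Maximizing over $\varphi$ gives
\beq
|\zeta_\pm|\le\frac{\rho_\pm}{2\sqrt{1-\rho_\pm^2}} .
\eeq
At $\tan\beta=3$, for example, the heavier chargino sees the wall displaced by
at most $3/8$ of its reduced Compton wavelength, however large the phase.

Inserted in (\ref{bound}), eq.\ (\ref{zeta}) accounts for two features of the
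numerical results in ref.\ \cite{Cline}. The asymmetry falls at large
$\tan\beta$ because the displacement does. The preference for $|\mu|\simeq
|m_2|$ comes from the CP-even factor $\Phi(m_<)-\Phi(m_>)$, since at
degeneracy the mass step is linear rather than quadratic in the Higgs field.
The displacement itself has no resonance. Equation (\ref{bound}) further shows
that no choice of wall thickness lifts the asymmetry above a fixed ceiling.

These are statements about the semiclassical equations, so the thin-wall
regime means $1/T\ll L_w\ll1/\Gamma$. They leave out quantum reflection,
thermal corrections to the dispersion relation \cite{thermal}, and the flavor
oscillations that matter near degeneracy \cite{flavor}. I have not evaluated
(\ref{main}) numerically for a realistic wall. Higgs data strongly disfavor
the light stop needed for a first order transition in the MSSM itself
\cite{stop}, but sections 2--4 are not tied to that model. A top quark with
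mass $yH(1+iH^2/\Lambda^2)$, for instance, has $\zeta=t/(1+3t^2)$ with
$t=H^2/\Lambda^2$, so (\ref{main}) and (\ref{bound}) apply to it with
$|\zeta|\le1/\sqrt{12}$.

\end{document}
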